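\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\lra{\longrightarrow}
\def\ra{\rightarrow}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\ZZ{\mathbb Z}
\def\cG{\mathcal G}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\def\s{\sigma}
\def\a{\alpha}
\def\p{\partial}

\newcommand\proof{{\noindent {\em Proof}.}\hspace{2mm}}
\newcommand\qed{{\hfill $\Box$}}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}
\title{Fano threefolds, integrable systems\\ and Stokes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext[1]{\ MSC 14J28, 14J45, 14K30, 14D07}

\begin{abstract}
We give an elementary proof of the theorem of Iliev--Manivel and
Markushevich that the Fano threefolds through a fixed anticanonical K3
surface define an integrable system, fibered by their intermediate
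Jacobians. The symplectic form is obtained by applying Stokes' formula
to one explicit $4$-form.
\end{abstract}

\section{Introduction}

Jacobians of curves moving in a complete linear system on a K3 surface
$S$ are a basic example of a Lagrangian fibration, or algebraically
completely integrable system \cite{beau1}. One way to understand this
example is the following classical principle, put to systematic use by
Donagi and Markman in \cite{DM}:

\medskip\noindent
(L) {\it Let $\Lambda\subset T^*B$ be a family of lattices in the
cotangent bundle of a complex manifold. If the local sections of
$\Lambda$ are closed $1$-forms, then the canonical symplectic form
descends to $T^*B/\Lambda$, and the fibers over $B$ are Lagrangian.}

\medskip\noindent
For curves on $S$ the hypothesis holds for a simple reason. The
holomorphic $2$-form $\s$ of $S$ pulls back to a closed form on the
universal curve, and the sections of $\Lambda$ are its integrals over
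the $1$-cycles of the fibers. We show in this note that the same reason
applies when the curves contained in $S$ are replaced by the Fano
threefolds containing $S$.

\medskip
The integrable system attached to these threefolds was discovered by
Iliev and Manivel, see \S 4.2 in \cite{IM}. For $S$ general of genus
$2\le g\le 10$, they proved that the intermediate Jacobians of a
semi-universal family form a Lagrangian fibration over a dense open
subset of the base. Their argument immerses the surface of conics of
each threefold in $Hilb_2S$, and relies on an Abel--Jacobi isomorphism
established separately in each genus.

Soon afterwards Markushevich found a uniform and much shorter proof,
valid for all smooth Fano threefolds \cite{M1}; see also \cite{M2},
where the argument is carried over to cubic fivefolds. He uses the
meromorphic $3$-form $\psi$ with residue $\s$ along $S$ to write the
relative intermediate Jacobian as $T^*B/\Lambda$. To check the hypothesis
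of (L), he lifts the $3$-cycles of a threefold $X$ to $X\setminus S$ by
the Gysin sequence. He then differentiates the periods of $\psi$ by means
of the variation of mixed Hodge structure on $H^3(X\setminus S)$, and of
the logarithmic version of Griffiths' formula for the Gauss--Manin
connection.

\medskip
In \S 2 we set up Markushevich's identification with the cotangent
bundle, which we keep. What changes is the main step, the verification
of the hypothesis of (L). In \S 3 we extend $\psi$ to a $3$-form $\theta$
on the total space of the family, such that locally
$$\theta=\frac{dz_1}{z_1}\wedge\s+(\mbox{a smooth form}).$$
The polar part is closed, so $d\theta$ has no pole. It is a closed
$4$-form, and the sections of $\Lambda$ are its integrals over the
$3$-cycles of the fibers. This step uses only the Hodge decomposition of
$X$ and Stokes' formula. No cycle has to be moved away from $S$, and the
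cohomology of $X\setminus S$, its mixed Hodge structure and its
variation are not needed.

Two other works are related to this computation. Aguilar, Green and
Griffiths consider a $C^\infty$ extension of $\psi$ with logarithmic
poles in \S 3 of \cite{AGG}, and apply $\bar\p$ to it to compute the
differential of the period map; for the symplectic structure they refer
to \cite{DM} and \cite{M1}. The idea that a class of type $(3,1)$ on the
total space of a family of threefolds gives a $2$-form on the relative
intermediate Jacobian appears in \S 1 of \cite{LSV}, where closedness is
deduced from algebraic cycles and a compactification.

In \S 4.1 we obtain the holomorphic symplectic form. Since the statement
of \cite{IM} is an algebraic one, we check in \S 4.2 that this form is
algebraic, by a formal argument based on the standard comparison
theorems. We arrive at Theorem \ref{main}, which contains the main
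theorem of \cite{IM} and has the generality of \cite{M1}:

\medskip
{\it Let $S$ be any projective K3 surface. The intermediate Jacobians of
a family of smooth Fano threefolds with anticanonical divisor $S$ form an
algebraic Lagrangian fibration over a Zariski open set, which contains
all the points where the family is semi-universal.}

\section{Families of Fano threefolds through a K3 surface}

We work over $\CC$, and fix a projective K3 surface $S$ with a nonzero
holomorphic $2$-form $\s$. A {\it family of Fano threefolds containing
$S$} is a smooth projective morphism $\pi:\cX\ra B$ whose fibers $X_b$
are Fano threefolds, together with a closed embedding over $B$
$$D=S\times B\subset\cX$$
which makes $S$ an anticanonical divisor of each $X_b$.

\subsection{The Kodaira--Spencer map}

At each point $b$ such a family has a Kodaira--Spencer map
$$\kappa_b:T_bB\lra H^1(X_b,T_{X_b}(-S)),$$
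whose target is the space of first order deformations of $X_b$
containing $S$. The family is {\it semi-universal} at $b$ if it is versal
at $b$ for this deformation problem and $\kappa_b$ is bijective. In this
case $B$ is smooth at $b$. Indeed, Beauville proved in \cite{beau2} that
the forgetful morphism from the stack of pairs (a Fano threefold with
Picard lattice $R$, a smooth anticanonical divisor) to the stack of
$R$-polarized K3 surfaces is smooth; hence so is its fiber over $S$.
(The bases used in \cite{IM} are smooth by construction.) From now on,
and until Theorem \ref{main}, we suppose that $B$ is smooth.

Let $t=(t_1,\ldots,t_n)$ be local coordinates on $B$. We call a
coordinate polydisc $(z_1,z_2,z_3,t)$ in $\cX$ {\it adapted} if either it
misses $D$, or $z_1$ is an equation of $D$ and the restrictions of
$z_2,z_3$ to $S\times B$ come from local coordinates on $S$. The adapted
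charts cover $\cX$, since holomorphic functions on $D$ extend locally.

Let $\cT\subset T_{\cX}$ be the sheaf of vector fields which at each
point $(x,b)\in D$ are tangent to $\{x\}\times B$. In an adapted chart
meeting $D$ it is free, with basis $z_1\p/\p z_k$, $\p/\p t_i$. So we have
an exact sequence of algebraic vector bundles
\begin{equation}\label{KS}
0\lra T_{\cX/B}(-D)\lra\cT\lra\pi^*T_B\lra 0,
\end{equation}
and $\kappa_b$ is the connecting map of its restriction to $X_b$.

\subsection{The meromorphic $3$-form}

The line bundle $K_{\cX/B}(D)$ is trivial on the fibers. Its direct image
is therefore a line bundle on $B$, which the residue along $D$ identifies
with $H^0(S,K_S)\otimes\cO_B$. Let $\psi$ be the section with residue
$\s$; it generates $K_{\cX/B}(D)$. In an adapted chart we write
$\psi=f\,dz$, where $dz=dz_1\wedge dz_2\wedge dz_3$. If the chart misses
$D$ then $f$ is holomorphic. Otherwise
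\begin{equation}\label{polar}
f=\frac{s(z_2,z_3)}{z_1}+(\mbox{a holomorphic function}),
\qquad\mbox{where }\ \s=s\,dz_2\wedge dz_3 .
\end{equation}
The essential point is that $s$ does not depend on $t$.

Let $E=R^1\pi_*\Omega^2_{\cX/B}$. Since $H^{3,0}(X_b)=0$, this is the
Hodge bundle with fibers
$$H^1(X_b,\Omega^2_{X_b})=H^{2,1}(X_b)=F^2H^3(X_b,\CC).$$
Integration maps $H_3(X_b,\ZZ)$ onto a lattice $\Lambda_b\subset E_b^*$,
and the relative intermediate Jacobian is
$$J(\cX)=E^*/\Lambda,$$
see Chapters 10 and 12 in \cite{voisin}. The contraction
$\xi\mapsto\iota_\xi\psi$ is an isomorphism
$T_{\cX/B}(-D)\simeq\Omega^2_{\cX/B}$. It turns the connecting map of
(\ref{KS}) into a morphism of algebraic vector bundles
$$\phi:T_B\lra E,$$
which is bijective at $b$ exactly when $\kappa_b$ is.

\section{A closed $4$-form on the total space}

The statements of this section are local on the base, so we replace $B$
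by a ball with coordinates $t_1,\ldots,t_n$. Forms and vector fields
called smooth are of class $C^\infty$, with complex coefficients.

\subsection{Cancelling the pole}

Suppose that a smooth $4$-form $\eta$ on $\cX$ restricts to zero on each
fiber. For a complexified tangent vector $u$ to $B$ at $b$, choose a
smooth lift $\tilde u$ along $X_b$ and put
$$\eta_u=(\iota_{\tilde u}\eta)_{|X_b}.$$
This $3$-form does not depend on the lift, since two lifts differ by a
vector field tangent to $X_b$.

\begin{lemm}\label{form}
There is a smooth closed $4$-form $\eta$ on $\cX$, restricting to zero on
each fiber, such that every $\eta_u$ is closed and has class
$\phi(u^{1,0})$ in $H^3(X_b,\CC)$.
\end{lemm}

\proof
Using a partition of unity, lift the coordinate fields of $B$ to smooth
sections $v_1,\ldots,v_n$ of $\cT$. In an adapted chart
$$v_i=\frac{\p}{\p t_i}+\xi_i,\qquad
\xi_i=\sum_k\xi_i^k\frac{\p}{\p z_k},$$
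where $\xi_i$ is a smooth section of $T_{\cX/B}(-D)$. Thus the functions
$f\xi_i^k$ are smooth, and so is the $(2,0)$-form
$\beta_i=\iota_{\xi_i}(f\,dz)$. By the Dolbeault description of the
connecting map, $\kappa_b(\p/\p t_i)$ is represented on $X_b$ by
$\bar\p v_i=\bar\p\xi_i$. Hence the local forms $\bar\p\beta_i$ glue on
$X_b$ to a Dolbeault representative of $\phi(\p/\p t_i)$.

On $\cX\setminus D$ the $v_i$ span a complement to $T_{\cX/B}$. So there
is a unique $(3,0)$-form $\theta$ on $\cX\setminus D$ which restricts to
$\psi$ on the fibers and satisfies $\iota_{v_i}\theta=0$ for all $i$. In
an adapted chart,
$$\theta=f\bigwedge_{k=1}^3\Big(dz_k-\sum_i\xi_i^k\,dt_i\Big)
=f\,dz-\sum_i dt_i\wedge\beta_i+\cdots,$$
where the dots stand for terms containing at least two of the $dt_i$.
Each term other than $f\,dz$ has a factor $f\xi_i^k$, and is smooth. By
(\ref{polar}), $\theta$ differs near $D$ by a smooth form from the closed
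form $s(z_2,z_3)\,dz/z_1$. Therefore $d\theta$ extends to a smooth closed
form $\eta$ on $\cX$. Explicitly,
\begin{equation}\label{eta}
\eta=\sum_i dt_i\wedge\Big(\frac{\p f}{\p t_i}\,dz+d\beta_i\Big)+\cdots,
\end{equation}
with the same meaning for the dots. The functions $\p f/\p t_i$ are
holomorphic, again by (\ref{polar}).

Every term of (\ref{eta}) contains some $dt_i$. Thus $\eta$ restricts to
zero on the fibers, and $\eta_u=0$ when $u$ has type $(0,1)$. For
$u=\p/\p t_i$ we read off that, on $X_b$,
$$\eta_u=\frac{\p f}{\p t_i}\,dz+d\beta_i .$$
This form is closed, it has type $(3,0)+(2,1)$, and its $(2,1)$-part is
our representative $\bar\p\beta_i$ of $\phi(u)$. Choose a K\"ahler metric
on $X_b$ and write this part as $h+\bar\p\mu$, where $h$ is the harmonic
representative of $\phi(u)$ and $\mu$ is a global $(2,0)$-form. Then
$\eta_u-h-d\mu$ is closed of type $(3,0)$. It is therefore holomorphic,
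and it vanishes because $H^{3,0}(X_b)=0$. So $[\eta_u]=[h]=\phi(u)$.
\qed

\medskip\noindent {\bf Example}.
For quartic threefolds the cancellation of the pole is visible on the
equations. Let $S=\{x_0=q=0\}\subset\PP^4$ and $X=\{Q=0\}$, where
$Q=q+x_0c$ for a cubic form $c$. If $\nu$ generates $K_{\PP^4}(5)$, one
can take for $\psi$ the residue along $X$ of $\nu/(x_0Q)$. The derivative
of the latter form with respect to $c$, in the direction of a cubic $c'$,
is $-c'\nu/Q^2$. It has no pole along $x_0=0$.

\subsection{Integrating over the $3$-cycles}

\begin{prop}\label{closed}
Let $\gamma_b\in H_3(X_b,\ZZ)$ be a locally constant family of homology
classes. Then the holomorphic $1$-form on $B$ defined by
$$\a_\gamma(u)=\int_{\gamma_b}\phi(u),\qquad u\in T_bB,$$
is closed.
\end{prop}

\proof
By Ehresmann's theorem, $\cX$ is diffeomorphic over $B$ to a product
$X\times B$. The classes $\gamma_b$ are then represented by one smooth
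$3$-cycle $\gamma$ of $X$. Take real coordinates $x_1,\ldots,x_{2n}$ on
$B$, and expand the form of Lemma \ref{form} by degree in the $dx_i$:
$$\eta=\sum_i dx_i\wedge\eta_i+\sum_{i<j}dx_i\wedge dx_j\wedge\eta_{ij}
+\cdots .$$
The coefficients are forms on $X$ depending on $x$, and
$\eta_i=\eta_{\p/\p x_i}$. By the lemma,
$\a_\gamma=\sum_i(\int_\gamma\eta_i)\,dx_i$. The coefficient of
$dx_i\wedge dx_j$ in the equation $d\eta=0$ gives
$$\frac{\p\eta_j}{\p x_i}-\frac{\p\eta_i}{\p x_j}=-d_X\eta_{ij}.$$
By Stokes' formula the right hand side has integral zero over $\gamma$.
This says that $d\a_\gamma=0$. \qed

\section{The integrable system}

We return to an algebraic family over a smooth base $B$. Write
$J=J(\cX)$, and let $p:J\ra B$ be the projection.

\subsection{The symplectic form}

\begin{prop}\label{symp}
If all the maps $\kappa_b$ are bijective, then $J$ carries a holomorphic
symplectic form $\omega$ for which the fibers of $p$ and the zero section
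are Lagrangian.
\end{prop}

\proof
The transpose of $\phi$ identifies $E^*$ with $T^*B$, and the local
sections of $\Lambda$ with the $1$-forms $\a_\gamma$. In the usual
coordinates $(t,y)$ on $T^*B$, the canonical symplectic form is
$\sum_i dy_i\wedge dt_i$. Translation by a $1$-form $\a$ adds to it the
pull-back of $d\a$. By Proposition \ref{closed} it is invariant under the
local sections of $\Lambda$, and so it descends to a symplectic form
$\omega$ on $J=T^*B/\Lambda$. The fibers and the zero section are
Lagrangian in $J$, since they are so in $T^*B$. \qed

\subsection{Algebraicity}

It remains to compare the analytic and the algebraic structures. We use
three general facts, none of which concerns symplectic forms.

\begin{enumerate}
\item A holomorphic family of polarized abelian varieties (with zero
section) over a smooth algebraic variety comes from a unique abelian
scheme, see 4.4.3 in \cite{De2}. This defines the algebraic structure
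of $J$.
\item The algebraic de Rham cohomology bundles of a smooth projective
family have regular connections, and a horizontal holomorphic map between
bundles with regular connections is algebraic, see II.7.9 and II.5.9 in
\cite{De1}. Apply this to $R^1p_*\CC=R^3\pi_*\CC$ and restrict to the
Hodge subbundles: the identification $p_*\Omega^1_{J/B}=E$ is algebraic.
\item Analytification of coherent sheaves is exact and faithful, and
commutes with proper direct images, see Expos\'e XII in \cite{SGA}.
\end{enumerate}

\begin{lemm}\label{alg}
The form $\omega$ of Proposition \ref{symp} is algebraic.
\end{lemm}

\proof
We use the familiar device of sorting forms on an abelian scheme by their
weight under the multiplication map $[2]$. Let $\cG\subset p_*\Omega^2_J$
be the kernel of the $\cO_B$-linear endomorphism $[2]^*-2$. It is
coherent, and by (3) the sections of $\cG^{an}$ are the holomorphic
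$2$-forms $\tau$ with $[2]^*\tau=2\tau$. The form
$\omega=\sum_i dy_i\wedge dt_i$ is one of them. Evaluation at the points
of the zero section $e$ defines a morphism
$$r:\cG\lra e^*(\Omega^2_J)=\wedge^2(T_B\oplus E^*)^*,$$
where the last identification is algebraic by the second fact above.

We claim that $r^{an}$ is injective. Lift a local section $\tau$ of
$\cG^{an}$ to $T^*B$ and expand it in powers of $y$. The condition
$[2]^*\tau=2\tau$ leaves only
$$\tau=\sum_{i,j}a_{ij}(t)\,dy_i\wedge dt_j
+\sum_{i<j}c_{ij}(t,y)\,dt_i\wedge dt_j,$$
with $c_{ij}$ linear in $y$. If $r^{an}(\tau)=0$, the $a_{ij}$ vanish.
The invariance of $\tau$ under $\Lambda$ then makes the linear functions
$c_{ij}(t,\cdot)$ periodic with respect to a lattice, so they vanish too.
This proves the claim, and shows that $r$ is injective as well.

Now $r^{an}(\omega)$ is the pairing
$$\big((u,\lambda),(u',\lambda')\big)\longmapsto
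\lambda(\phi(u'))-\lambda'(\phi(u)),$$
which is algebraic. Its class in the cokernel of $r$ is zero, because it
becomes zero after analytification. So it equals $r(\omega')$ for an
algebraic section $\omega'$ of $\cG$, and $\omega=\omega'$ by the
claim. \qed

\medskip
Finally, let the base be any scheme of finite type over $\CC$. Denote by
$B^0$ the set of smooth points $b\in B$ at which $\kappa_b$ is bijective.
It is Zariski open, since on the smooth locus it is the set where the
morphism of vector bundles $\phi$ is invertible. By \S 2.1 it contains
every point at which the family is semi-universal. Applying Proposition
\ref{symp} and Lemma \ref{alg} over $B^0$, we obtain:

\begin{theo}\label{main}
Let $S$ be a projective K3 surface, and $\cX\ra B$ an algebraic family of
smooth Fano threefolds containing $S$. Suppose that each irreducible
component of $B$ has a point at which the family is semi-universal.

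Then $B^0$ is a dense Zariski open subset of $B$, containing all such
points. Over $B^0$, the relative intermediate Jacobian $J(\cX)$ carries
an algebraic symplectic form for which the projection to $B^0$ is a
Lagrangian fibration.
\end{theo}

Taking for $S$ a general K3 surface of genus $2\le g\le 10$ gives the
theorem of Iliev and Manivel.

\medskip\noindent {\bf Remark}.
The introduction of \cite{IM} asks about other log Calabi--Yau threefolds
with a fixed boundary. The proof of Proposition \ref{symp} uses neither
the ampleness of $-K_{X_b}$ nor the vanishing of $H_1(S,\ZZ)$, and
$H^{3,0}(X_b)=0$ already follows from $K_{X_b}=-S$. The proposition
therefore holds for any family of smooth projective threefolds with a
fixed smooth connected anticanonical divisor, K3 or abelian, provided the
base is smooth and the maps $\kappa_b$ are bijective.

\end{document}
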